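\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}_\delta}
\newcommand{\B}{\mathcal{B}_\delta}
\newcommand{\bm}{\bar m}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Dimensions of Two Families of LCD BCH Codes\\ by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Li, Ding and Liu determined the dimensions of two families of LCD BCH codes of length $n=q^m-1$ for designed distances near $\sqrt n$, through a case analysis of $q$-adic expansions. In this paper, all of their dimension formulas, together with the accompanying generator polynomials, are derived from one short argument. The defining set is covered by $m$ multiples of a symmetric set of integers. No three of them meet, and the intersection of two is counted by a linear substitution. Neither coset leaders nor coset sizes are needed. The same argument gives the dimensions for designed distances of order up to $n^{2/3}$.
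\end{abstract}

\section{Introduction}

Let $q$ be a prime power. An $[n,k,d]$ code over $\gf(q)$ is a $k$-dimensional subspace $\C$ of $\gf(q)^n$ whose minimum Hamming distance is $d$. It is an \emph{LCD code} if it meets its Euclidean dual only in the zero vector, and it is \emph{cyclic} if it is an ideal of $\gf(q)[z]/(z^n-1)$. A cyclic code is generated by a unique monic divisor $g(z)$ of $z^n-1$, its \emph{generator polynomial}, and has dimension $n-\deg g$. When $\gcd(n,q)=1$, it is LCD exactly when the set of roots of $g$ is closed under inversion \cite{YM}.

Such codes go back to Massey's work on reversible codes \cite{Massey}, and their use against side-channel attacks is due to Carlet and Guilley \cite{CG}. Li, Li, Ding and Liu \cite{LLDL} studied two families of LCD BCH codes of length $n=q^m-1$, whose consecutive zeros are centred at $n/2$ and at $0$. Their main result is the determination of the dimensions for designed distances near $\sqrt n$. The proof lists the coset leaders and the coset sizes, and then finds the cosets shared by the two halves of the interval of zeros. Each of these steps compares $q$-adic digits in several cases, separately for odd and even $m$. A recount by parity is added for even $q$, and the second family is handled by another digit analysis.

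The related results known to us also work with digits. For narrow-sense primitive codes, Mann \cite{Mann} and Berlekamp \cite{Ber} reduced the dimension to an enumeration of $q$-ary words, and Zheng, Zheng, Wang and Yuan \cite{ZZWY} recently counted cyclic patterns in such words by binomial inversion. Yue and Hu \cite{YH} and Aly, Klappenecker and Sarvepalli \cite{AKS} treated designed distances up to about $\sqrt n$. Liu, Ding and Li \cite{LDL} enlarged this range and, for odd $m$, considered intervals containing $0$. Zheng, Sze and Huang \cite{ZSH} reached $q^{\lceil 2m/3\rceil}$ for intervals of positive integers. They showed that, in this range, a non-leader not divisible by $q$ consists of two blocks of digits separated by zeros.

The purpose of this paper is to give a simpler proof of the dimension theorems in \cite[Sections V, VI and VII-A]{LLDL}. The idea is to count the elements of the defining set directly, without sorting them into cosets. The argument is in Section~\ref{sec-count}, and the theorems of \cite{LLDL} follow by substitution in Sections~\ref{sec-odd}--\ref{sec-second}. Apart from the basic facts in Section~\ref{sec-prelim}, no earlier result is used. Some ingredients have precedents. The shift by $n/2$ and the doubling in Lemma~\ref{lem-reduce} come from \cite{LLDL}. Excluding short shifts by a size estimate is standard \cite{YH,AKS}. The case $\sigma=1$ of Lemma~\ref{lem-link} is an arithmetic form of the two-block description in \cite{ZSH}, where the exponent $2m/3$ also appears. The saving comes from treating both signs by one substitution and combining it with an inclusion--exclusion that stops at the second term.

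\section{$q$-cyclotomic cosets and BCH codes}\label{sec-prelim}

Throughout the paper,
$$
m\ge2,\qquad n=q^m-1,\qquad \bm=\lceil m/2\rceil,\qquad Q=q^{\bm}.
$$
The \emph{$q$-cyclotomic coset} of an integer $x$ is $C_x=\{q^jx \bmod n: 0\le j<m\}\subseteq\Z_n$, and its least element is its \emph{coset leader}. Fix a primitive element $\alpha$ of $\gf(q^m)$. The minimal polynomial of $\alpha^x$ over $\gf(q)$ is $m_x(z)=\prod_{y\in C_x}(z-\alpha^y)$.

The BCH code $\C_{(q,n,D,w)}$ of designed distance $D$ is the cyclic code whose generator polynomial has the roots $\alpha^y$, where $y$ runs through the \emph{defining set} $C_w\cup C_{w+1}\cup\dots\cup C_{w+D-2}$. Its dimension is $n$ minus the size of this set. Its minimum distance is at least $D$ by the BCH bound \cite[Chapter 7]{MS}. All bounds on $d$ stated below are instances of the BCH bound.

\section{The two families of LCD BCH codes}

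Following \cite{LLDL}, the codes are defined only for $\delta\le\lfloor (n+1)/2\rfloor$, and this is assumed from now on. The trivial value $\delta=1$ is allowed. Put
$$
\A=\begin{cases}
\C_{(q,n,2\delta,\frac n2-\delta+1)} & \text{if $q$ is odd,}\\
\C_{(q,n,2\delta-1,\frac{n+1}2-\delta+1)} & \text{if $q$ is even,}
\end{cases}
\qquad\qquad
\B=\C_{(q,n,2\delta,n-\delta+1)}.
$$
Their defining sets are closed under negation, so they are LCD codes.

Let $e>1$ be a divisor of $q$ and let $N<n$ be an integer. Only $e=q$ and $e=2$ will be used. Define
$$
S=\{x\in\Z: |x|\le N,\ e\nmid x\},\qquad T=T_e(N)=\bigcup_{x\in S}C_x .
$$
Let $\phi(t)=t-\lfloor t/e\rfloor$ be the number of integers in $[1,t]$ not divisible by $e$. Then $|S|=2\phi(N)$.

\begin{lemma}\label{lem-reduce}
We have $\dim\B=n-1-|T_q(\delta-1)|$. If $q$ is odd, then $\dim\A=\dim\B$. If $q$ is even, then $\dim\A=n-|T_2(2\delta-3)|$.
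\end{lemma}

\begin{proof}
Since $C_{qx}=C_x$, the defining set of $\B$ is the disjoint union of $\{0\}$ and $T_q(\delta-1)$. For odd $q$ we have $C_{n/2+x}=n/2+C_x$, so the defining set of $\A$ is the translate of that of $\B$ by $n/2$. For even $q$, doubling is a permutation of $\Z_n$ with $2C_x=C_{2x}$. It sends $\frac{n+1}2+j$, for $1-\delta\le j\le\delta-2$, to the odd integers $2j+1$ of absolute value at most $2\delta-3$.
\end{proof}

\section{The size of the defining set}\label{sec-count}

In this section, we compute $|T|$. Let $0<\ell<m$. An \emph{$\ell$-link} is a pair $(x,y)\in S\times S$ with $y\equiv q^\ell x\pmod n$. The negative of an $\ell$-link is an $\ell$-link, and its reverse $(y,x)$ is an $(m-\ell)$-link.

An \emph{$\ell$-triple} $(a,b,\sigma)$ consists of positive integers $a,b$ not divisible by $e$ and a sign $\sigma=\pm1$, such that both
\begin{equation}\label{eq-XY}
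X=bq^{m-\ell}+\sigma a\qquad\text{and}\qquad Y=aq^{\ell}+\sigma b
\end{equation}
are at most $N$. Its \emph{height} is $\max\{X,Y\}$. Let $R_\ell$ be the number of $\ell$-triples. Exchanging $a$ and $b$ shows that $R_\ell=R_{m-\ell}$.

\begin{lemma}\label{lem-link}
\begin{enumerate}
\item Every $\ell$-triple has $X,Y>0$, and $(a,b,\sigma)\mapsto(X,\sigma Y)$ is a bijection onto the $\ell$-links with positive first entry. Hence there are $2R_\ell$ $\ell$-links.
\item If $N\le(q-1)q^s$ for an integer $s\ge1$, then $R_\ell=0$ unless $m-s\le\ell\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear system \eqref{eq-XY} is equivalent to
\begin{equation}\label{eq-ab}
bn=q^\ell X-\sigma Y,\qquad an=q^{m-\ell}Y-\sigma X,
\end{equation}
and for integers $a,b$ it gives $X\equiv\sigma a$ and $Y\equiv\sigma b\pmod e$.

1) Let $(X,\sigma Y)$ be an $\ell$-link with $X,Y>0$. Then \eqref{eq-ab} defines integers $a,b$. They are not divisible by $e$, and they exceed $-1$ because $0<X,Y<n$. So they are positive, and the link comes from exactly one triple. Conversely, take an $\ell$-triple. If $\sigma=1$, then $X,Y>0$ by \eqref{eq-XY}. If $\sigma=-1$, then $q^\ell X=bn-Y>0$ and $q^{m-\ell}Y=an-X>0$. Thus $X,\sigma Y\in S$, and they form an $\ell$-link by \eqref{eq-ab}.

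2) By symmetry, it suffices to exclude $1\le\ell\le m-s-1$. Then $s+1\le m-1$, and an $\ell$-triple would give
$$
n\le bn\le(q^\ell+1)N\le(q^{m-s-1}+1)(q-1)q^s=q^m-q^{m-1}+q^{s+1}-q^s<n. \qedhere
$$
\end{proof}

For round values of $N$, the triples fill two rectangles.

\begin{lemma}\label{lem-box}
Suppose that $N=Uq^{m-\ell}=Vq^\ell<n$ with positive integers $U,V$. For positive integers $a,b$ not divisible by $e$, $(a,b,1)$ is an $\ell$-triple if and only if $a<V$ and $b<U$, and $(a,b,-1)$ is an $\ell$-triple if and only if $a\le V$ and $b\le U$. Hence
$$
R_\ell=\phi(U)\phi(V)+\phi(U-1)\phi(V-1).
$$
\end{lemma}

\begin{proof}
Since $U<q^\ell$ and $V<q^{m-\ell}$, the stated bounds imply $X,Y\le N$. Conversely, take an $\ell$-triple. If $\sigma=1$, then $bq^{m-\ell}<X\le N$, so $b<U$. If $\sigma=-1$, note that $X\ne N$ because $e\mid N$. Therefore
$$
bn=q^\ell X+Y\le q^\ell(N-1)+N=Un+(U-q^\ell)+N<(U+1)n,
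$$
so $b\le U$. The bounds on $a$ follow by symmetry.
\end{proof}

\begin{proposition}\label{prop-count}
Let $2N<n$. Suppose that, for some integer $s\ge1$, either
$$
s<2m/3\ \text{ and }\ N\le(q-1)q^s,\qquad\text{or}\qquad s=2m/3\ \text{ and }\ N\le q^s .
$$
Then no element of $\Z_n$ lies in three of the sets $q^jS$ with $0\le j<m$, and
\begin{equation}\label{eq-main}
|T|=m\Big(2\phi(N)-\sum_{\ell=m-s}^{s}R_\ell\Big).
\end{equation}
\end{proposition}

\begin{proof}
As $2N<n$, we may view $S$ as a subset of $\Z_n$, and $T$ is the union of the $m$ sets $q^jS$. Suppose that $q^{j_1}x_1\equiv q^{j_2}x_2\equiv q^{j_3}x_3$ with $x_i\in S$ and $m>j_1>j_2>j_3\ge0$. Then $(x_1,x_2)$, $(x_2,x_3)$ and $(x_3,x_1)$ are links with exponents $j_1-j_2$, $j_2-j_3$ and $m-j_1+j_3$. These exponents add up to $m$, and each is at least $m-s$ by Lemma~\ref{lem-link}. This is impossible if $s<2m/3$. If $s=2m/3$, all three equal $m-s$. Two of the $x_i$ have the same sign, so there is an $(m-s)$-triple with $\sigma=1$. It has $X=bq^s+a>N$, a contradiction.

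Inclusion--exclusion therefore stops at pairs:
$$
|T|=m|S|-\frac m2\sum_{\ell=1}^{m-1}|S\cap q^\ell S| .
$$
Since $|S\cap q^\ell S|$ is the number of $\ell$-links, Lemma~\ref{lem-link} gives \eqref{eq-main}.
\end{proof}

When $s\le m-2$, the hypothesis $2N<n$ is automatic, because $2(q-1)q^{m-2}<n$. Most of the applications use $s=\bm$.

\begin{corollary}\label{cor-mid}
Let $2N<n$ and $N\le(q-1)Q$, with $N\le Q$ if $m=3$. Put $R=R_{\lfloor m/2\rfloor}$. Then
$$
|T|=\begin{cases} m(2\phi(N)-R) & \text{if $m$ is even,}\\ m(2\phi(N)-2R) & \text{if $m$ is odd.}\end{cases}
$$
If $N\le Q$, then $R$ is the number of $a$ with $e\nmid a$ and $Q-a\le N$, where $a=1$ for even $m$ and $1\le a\le q-1$ for odd $m$. In particular, $R=0$ if $N<Q/2$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-count} with $s=\bm$, which is less than $2m/3$ for $m\ne3$ and equal to it for $m=3$. For $N=Q$, Lemma~\ref{lem-box} has $U=1$, with $V=1$ for even $m$ and $V=q$ for odd $m$. So the triples are the $(a,1,-1)$ with $a$ as stated. Each has $Y\le X=Q-a$, so its height is $Q-a$. For smaller $N$, keep those of height at most $N$.
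\end{proof}

\section{Parameters of $\A$ when $q$ is odd}\label{sec-odd}

In this section $q$ is odd and $e=q$. Given $1\le u\le q-1$, let $L=\{l:1\le l\le uQ,\ q\nmid l\}$. With $a,b$ ranging over the positive integers not divisible by $q$, define for odd $m$
$$
J_1=\{bQ+a: b<u,\ a<bq\},\qquad J_2=\{aQ/q+b: bq<a<uq\},
$$
$$
\mathcal J_O=\{aQ/q-b: a\le uq,\ b\le u\},
$$
and for even $m$
$$
J=\{bQ+a: a<b<u\},\qquad \mathcal J_E=\{aQ-b: a,b\le u\}.
$$
These are the sets that \cite{LLDL} describes by their digits under the same names.

\begin{theorem}\label{thm-odd}
Let $m\ne3$ and $\delta=uQ+1$, where $1\le u\le q-1$, and $u\le(q-1)/2$ if $m=2$. Then $\A$ is an $[n,k,d\ge2\delta]$ code with
\begin{equation}\label{eq-kodd}
k=\begin{cases}
q^m-2-2(uq^{\frac{m-1}2}-2u^2+u)(q-1)m & \text{if $m$ is odd,}\\
q^m-2-2uq^{\frac m2-1}(q-1)m+(2u^2-2u+1)m & \text{if $m$ is even.}
\end{cases}
\end{equation}
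Its generator polynomial is
$$
g(z)=\begin{cases}
\displaystyle (z+1)\prod_{l\in L\setminus(J_1\cup J_2\cup\mathcal J_O)}m_{\frac n2+l}(z)\,m_{\frac n2-l}(z) & \text{if $m$ is odd,}\\[4ex]
\displaystyle (z+1)\prod_{l\in L\setminus J}m_{\frac n2+l}(z)\prod_{l\in L\setminus(J\cup\mathcal J_E)}m_{\frac n2-l}(z) & \text{if $m$ is even.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Here $N=uQ$, $2N<n$ and $\phi(N)=u(q-1)Q/q$. In Lemma~\ref{lem-box} with $\ell=\lfloor m/2\rfloor$, we have $(U,V)=(u,uq)$ for odd $m$ and $(U,V)=(u,u)$ for even $m$. Thus $R=(2u-1)u(q-1)$ and $R=u^2+(u-1)^2$, respectively. Corollary~\ref{cor-mid} and Lemma~\ref{lem-reduce} give \eqref{eq-kodd}.

The polynomial $g(z)$ is $m_{n/2}(z)=z+1$ times the product of the $m_{n/2+x}(z)$, where $x$ runs through one element of $S=L\cup(-L)$ from each coset in $T$. By Proposition~\ref{prop-count}, each $x\in S$ is the first entry of at most one link, all exponents $\ell$ being counted. So it suffices to delete from $S$ one entry of each link with distinct entries, a link and its reverse being taken together.

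For odd $m$, every link is an $(\bm-1)$-link or the reverse of one. The $(\bm-1)$-links are $\pm(X,\sigma Y)$ with $X=bQ+\sigma a$ and $Y=aQ/q+\sigma b$, and by the previous paragraph no entry is repeated among them. Delete $\pm X$ when $\sigma=1$ and $a<bq$, and delete $\pm Y$ otherwise. By Lemma~\ref{lem-box}, this removes $\pm(J_1\cup J_2\cup\mathcal J_O)$.

For even $m$, the pairs in question are $\pm\{bQ+a,\,aQ+b\}$ with $a<b<u$, and $\{bQ-a,\,-(aQ-b)\}$ with $a,b\le u$. Deleting $\pm J$ and $-\mathcal J_E$ removes one entry from each.
\end{proof}

\begin{remark}\label{rem-leaders}
The description of coset leaders in \cite[Section IV]{LLDL} is a by-product, for every $q$, every $m\ne3$ and $1\le u\le q-1$. If $l\in L$, then the leader of $C_l$ also lies in $L$. So $l$ is a non-leader exactly when it is the strictly larger entry of a link with positive entries, and $|C_l|<m$ exactly when $(l,l)$ is a link. Take $\sigma=1$ and $\ell=\lfloor m/2\rfloor$. For odd $m$, the difference $X-Y=(bq-a)(Q/q-1)+b(q-1)$ has the sign of $bq-a$. So the non-leaders form $J_1\cup J_2$, and all the cosets have size $m$. For even $m$, we have $X-Y=(b-a)(Q-1)$. So the non-leaders form $J$, and the short cosets are the $C_{a(Q+1)}$ with $1\le a<u$, of size $m/2$.
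\end{remark}

\begin{theorem}\label{thm-oddt}
Let $2\delta=q^t-1$ with $1\le t\le\bm$. Then $\A$ is an $[n,k,d\ge q^t-1]$ code with
$$
k=q^m-2-(q^t-q^{t-1}-2)m .
$$
\end{theorem}

\begin{proof}
Here $N=(q^t-3)/2<Q/2$, so $R=0$ by Corollary~\ref{cor-mid}. The set $S$ together with $\pm(q^t-1)/2$ consists of the non-multiples of $q$ in a complete residue system modulo $q^t$. Hence $2\phi(N)=q^t-q^{t-1}-2$, and Lemma~\ref{lem-reduce} applies.
\end{proof}

\section{Parameters of $\A$ when $q$ is even}\label{sec-even}

In this section $q$ is even and $e=2$, so that $\phi(t)=\lceil t/2\rceil$.

\begin{theorem}\label{thm-even}
Let $m\ne3$ and $\delta=uQ/2+1$, where $1\le u\le q-1$, and $u\le q/2$ if $m=2$. Then $\A$ is an $[n,k,d\ge2\delta-1]$ code with
$$
k=\begin{cases}
q^m-1-(uq^{\frac{m+1}2}-u^2q)m & \text{if $m$ is odd,}\\
q^m-1-(uq^{\frac m2}-\lceil u^2/2\rceil)m & \text{if $m$ is even.}
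\end{cases}
$$
\end{theorem}

\begin{proof}
Here $N=2\delta-3=uQ-1$, $2N<n$ and $2\phi(N)=uQ$. Replacing $N$ by $uQ$ does not change $S$, so $R$ is given by Lemma~\ref{lem-box} with the same $U,V$ as in Theorem~\ref{thm-odd}. For odd $m$ we get $R=(\lceil u/2\rceil+\lfloor u/2\rfloor)uq/2=u^2q/2$. For even $m$ we get $R=\lceil u/2\rceil^2+\lfloor u/2\rfloor^2=\lceil u^2/2\rceil$. Now apply Corollary~\ref{cor-mid} and Lemma~\ref{lem-reduce}.
\end{proof}

The next theorem includes the case $m=3$, which is left out in \cite{LLDL}.

\begin{theorem}\label{thm-event}
Let $2\delta-1=q^t-1$ with $1\le t\le\bm$. Then $\A$ is an $[n,k,d\ge q^t-1]$ code with
$$
k=\begin{cases}
q^m-1-(q^t-q)m & \text{if $m$ is odd and $t=\bm$,}\\
q^m-1-(q^t-2)m & \text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{proof}
Here $N=q^t-3$, $2N<n$ and $2\phi(N)=q^t-2$. By Corollary~\ref{cor-mid}, $R=0$ unless $m$ is odd and $t=\bm$. In that case $R$ counts the odd $a$ with $3\le a\le q-1$, so $2R=q-2$. Lemma~\ref{lem-reduce} completes the proof.
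\end{proof}

\section{Parameters of $\B$}\label{sec-second}

In this section $q$ is arbitrary and $e=q$. The first paragraph of the proof of Theorem~\ref{thm-odd} does not use the parity of $q$. It therefore proves the following statement, which \cite{LLDL} gives for odd $q$.

\begin{theorem}\label{thm-Bu}
For $m$, $u$ and $\delta$ as in Theorem~\ref{thm-odd}, $\B$ is an $[n,k,d\ge2\delta]$ code with $k$ given by \eqref{eq-kodd}.
\end{theorem}

\begin{example}
For $(q,m,u)=(3,4,2)$, the theorem gives $\dim\mathcal B_{19}=3$. Indeed, the complement of the defining set in $\Z_{80}$ is $\{20,40,60\}$.
\end{example}

We turn to arbitrary small $\delta$. If $\delta-1=\delta_qq+\delta_0$ with $0\le\delta_0<q$, then $\phi(\delta-1)=\delta_q(q-1)+\delta_0$, which is the notation of \cite{LLDL}.

\begin{theorem}\label{thm-small}
The code $\B$ has $d\ge2\delta$, and its dimension $k$ is as follows.
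\begin{enumerate}
\item If $m$ is odd and $\delta\le Q+1$, then $k=q^m-2-2m\,\phi(\min\{\delta-1,\,Q-q\})$.
\item If $m$ is even, $q>2$ and $\delta\le2Q+1$, then $k=q^m-2-2m\,\phi(\delta-1)+m\rho$, where $\rho$ is the number of terms not exceeding $\delta$ in the list
$$
Q,\quad Q+2,\quad 2Q-1,\quad 2Q,\quad 2Q .
$$
\item If $m\ge4$ is even, $q=2$ and $\delta\le2Q+1$, with $\delta\le5$ when $m=4$, then the formula in 2) holds with the list
$$
Q,\quad Q+2,\quad 2Q-2,\quad 2Q-2,\quad 2Q,\quad 2Q .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\delta-1$. Then $2N<n$ by the standing bound on $\delta$, and $k=q^m-2-|T|$.

1) By Corollary~\ref{cor-mid}, $R$ counts the integers in $[Q-q+1,Q-1]$ that are at most $N$. Hence $\phi(N)-R=\phi(\min\{N,Q-q\})$.

2) Corollary~\ref{cor-mid} applies. By Lemma~\ref{lem-box} with $U=V=2$, the $\frac m2$-triples of height at most $2Q$ are
$$
(1,1,-1),\quad(1,1,1),\quad(2,2,-1),\quad(1,2,-1),\quad(2,1,-1).
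$$
Their heights are $Q-1$, $Q+1$, $2Q-2$, $2Q-1$ and $2Q-1$. Exactly $\rho$ of these are at most $\delta-1$.

3) Proposition~\ref{prop-count} applies with $s=m/2+1$ for $m\ge6$, and with $s=2$ for $m=4$. So only $\ell=m/2$ and $\ell=m/2\pm1$ can contribute. We list the triples of height at most $2Q$ by Lemma~\ref{lem-box}. For $\ell=m/2$, we have $U=V=2$, and the triples are $(1,1,\pm1)$, of heights $Q\pm1$. For $\ell=m/2-1$, we have $(U,V)=(1,4)$, and the triples are $(3,1,-1)$ and $(1,1,-1)$, of heights $2Q-3$ and $2Q-1$. The same two heights occur for $\ell=m/2+1$. Thus $\sum_\ell R_\ell=\rho$.
\end{proof}

\section{Parameters of $\A$ and $\B$ for larger $\delta$}

This section is not needed for the theorems of \cite{LLDL}. It records what the same computation gives beyond their range.

\begin{theorem}\label{thm-large}
Let $s$ be an integer with $m/2<s<2m/3$, let $c=2s-m$, and let $1\le u\le q-1$.
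\begin{enumerate}
\item If $\delta=uq^s+1$, then $\B$, and also $\A$ when $q$ is odd, has dimension
$$
q^m-2-2mu(q-1)\big(q^{s-1}-(2u-1)q^{c-1}-(c-1)u(q-1)q^{c-2}\big).
$$
\item If $q$ is even and $\delta=uq^s/2+1$, then $\A$ has dimension
$$
q^m-1-m\big(uq^s-(c+1)u^2q^c/2\big).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis forces $s\le m-2$, so Proposition~\ref{prop-count} applies with $N=uq^s$. For $e=2$, this $N$ gives the same set $S$ as $2\delta-3$. Lemma~\ref{lem-box} holds for each of the $c+1$ exponents $m-s\le\ell\le s$, with $UV=u^2q^c$. At the two extreme exponents $\{U,V\}=\{u,uq^c\}$, and at the others $q$ divides both $U$ and $V$. For $e=q$, this gives $R_\ell=(2u-1)u(q-1)q^{c-1}$ at the extremes and $R_\ell=2u^2(q-1)^2q^{c-2}$ elsewhere. For $e=2$, it gives $R_\ell=UV/2$ throughout. Substitute in \eqref{eq-main} and use Lemma~\ref{lem-reduce}.
\end{proof}

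\begin{example}
For $(q,m,s,u)=(2,8,5,1)$, the code $\mathcal B_{33}$ has parameters $[255,46,d\ge66]$. The dimension agrees with the number of binary words of length $8$ that have no three cyclically consecutive equal symbols.
\end{example}

\section{Concluding remarks}

The following results have been derived from Lemmas~\ref{lem-link} and~\ref{lem-box} and Proposition~\ref{prop-count}.
\begin{enumerate}
\item The dimension formulas of \cite{LLDL} for the family centred at $n/2$, with the generator polynomials stated there (Theorems~\ref{thm-odd}--\ref{thm-event}).
\item The dimension formulas of \cite{LLDL} for the family centred at $0$ (Theorems~\ref{thm-Bu} and~\ref{thm-small}).
\item The coset leaders and coset sizes found in \cite{LLDL} (Remark~\ref{rem-leaders}).
\item Closed formulas for both families at designed distances of order up to $n^{2/3}$ (Theorem~\ref{thm-large}).
\end{enumerate}

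The paper \cite{LLDL} also contains bounds on $\dim\B$ for $\delta=q^\lambda$ and the exact minimum distances in some special cases. Those are separate results and have not been treated here. Beyond the range of Proposition~\ref{prop-count}, three of the sets $q^jS$ can meet, and further terms of the inclusion--exclusion formula would have to be evaluated.

\end{document}
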